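\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}

\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\f{\varphi}
\newcommand\R{{\mathbb R}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cV{{\mathcal V}}
\newcommand\cR{{\mathcal R}}

\begin{document}

\title{Recurrence and Closed Conformal Geodesics in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal geodesics of a closed manifold form a flow on a non-compact phase space of infinite volume,
and they can spiral into a point. In dimension 3 their equation is known to be variational.
We use this to obtain analogues of two basic facts about Riemannian geodesics.
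For every Riemannian conformal structure on a closed oriented 3-manifold, almost every conformal geodesic is recurrent.
For a $C^4$-generic structure there are infinitely many closed conformal geodesics, and they are dense in the manifold.
Both results rest on a conformally invariant Hamiltonian flow, built from the Cotton tensor,
that governs conformal geodesics of large curvature.
\end{abstract}

\maketitle

On a closed Riemannian manifold almost all geodesics are recurrent and some are closed.
Both facts are consequences of the variational principle.
Such a principle has recently been found for conformal geodesics in dimension 3, and here we put it to the same use.

\section{Conformal geodesics}\label{S1}

Let $(M,g)$ be an oriented Riemannian 3-manifold with Schouten tensor $P=\op{Ric}_g-\frac14R_g\,g$.
Metrics are smooth unless stated otherwise, and we identify vectors with covectors.
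Consider a curve with arc length $s$, velocity $u$ and acceleration $a=\nabla_uu$.
It is an unparametrized conformal geodesic if $u\times\nabla_ua=u\times Pu$, see \cite{BE}.
In terms of $p=u\times a$ this is the system
\begin{equation}\label{CG}
\frac{dx}{ds}=u,\qquad \nabla_uu=p\times u,\qquad \nabla_up=u\times Pu
\end{equation}
on the 7-dimensional phase space
$$
\Sigma=\{(x,u,p):\ u,p\in T_xM,\ |u|=1,\ p\cdot u=0\}.
$$
The following properties will be used.

$1^\circ.$ The curves depend only on the conformal class. For $\hat g=e^{2f}g$ the same curve has
\begin{equation}\label{conf}
\hat u=e^{-f}u\ \text{ as a vector},\qquad \hat p=p-u\times\nabla f\ \text{ as a covector}.
\end{equation}

$2^\circ.$ The curvature of the curve is $|p|$. On closed $M$ it grows at most linearly in $s$, so \eqref{CG} defines a complete flow.
This flow preserves the measure $\mu=d\op{vol}_g\,du\,dp$ (Lemma \ref{ham}).
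The total mass is infinite, so the Poincar\'e recurrence theorem does not apply.

$3^\circ.$ Conformal geodesics are the extremals of the total torsion $\int\tau\,ds$.
This is due to Kruglikov--Matveev--Steneker \cite{KMS} and Marugame \cite{TM}.
Kruglikov \cite{K} showed that in higher dimensions the equation is not variational in the classical sense.

\medskip

The global behavior of conformal geodesics has mostly been studied through the question whether they can
\emph{spiral}, that is, be trapped in every neighborhood of a point. The question comes from general relativity \cite{FS,T}.
A negative answer was claimed in \cite{CDT}, but Kami\'nski \cite{Ka} found a spiral in dimension 3, see also the erratum \cite{CDTe}.
Closed conformal geodesics are easy to find for special metrics, such as conformally flat or Einstein ones.
We know of no published result on recurrence or on closed orbits for arbitrary or generic metrics.

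Our first result holds for all metrics.

\begin{theorem}\label{Thm1}
On a closed oriented Riemannian 3-manifold, $\mu$-almost every point of $\Sigma$ is recurrent under the flow \eqref{CG},
in both directions of time.
\end{theorem}

Thus a typical conformal geodesic returns arbitrarily close to its initial position, velocity and acceleration.
In particular, the no-spiral statement is true almost surely. We also get a closing lemma.

\begin{cor}\label{Cor1}
On any Riemannian 3-manifold the initial data of spiraling conformal geodesics form a set of measure zero.
\end{cor}

\begin{cor}\label{Cor2}
Let $M$ be closed and oriented, and let $O\subset\Sigma$ be open and non-empty.
Then $g$ can be $C^2$-approximated by metrics that have a closed conformal geodesic with initial data in $O$.
\end{cor}

Our second result produces infinitely many closed orbits, and does so in a finer topology.

\begin{theorem}\label{Thm2}
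Let $M$ be a closed oriented 3-manifold.
\begin{enumerate}
\item[(i)] There is a $C^5$-open and $C^4$-dense set of smooth metrics on $M$ with infinitely many closed conformal geodesics.
For each of these metrics, the number of such curves of length at most $L$ is at least $cL^{4/3}$ for some $c>0$ and all large $L$.
\item[(ii)] Let $k=3$ or $k=4$. For a residual set in the space of $C^k$ metrics there are infinitely many closed conformal geodesics,
and their Frenet frames are dense in the bundle of oriented orthonormal frames of $M$.
\end{enumerate}
\end{theorem}

We do not prove that \emph{every} metric has a closed conformal geodesic; see Section \ref{S8}.

Both theorems come from an analysis of the end $|p|\to\infty$ of $\Sigma$, where a conformal geodesic is a slowly drifting small circle.
Let $Y_{ij}=\epsilon_i{}^{ab}\nabla_aP_{bj}$ be the Cotton--York tensor, which is symmetric and traceless. Define
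\begin{equation}\label{h}
h(x,p)=-\frac{Y_x(p,p)}{8\,|p|^5}\qquad\text{on }T^*M\setminus0.
\end{equation}
Since $\hat Y_{ij}=e^{-f}Y_{ij}$, the function $h$ is conformally invariant.
We call its Hamiltonian flow the \emph{Cotton flow}, and we show that it describes the drift.
The drift is so slow that the flux of $\mu$ towards infinity vanishes, which gives Theorem \ref{Thm1}.
Every nondegenerate periodic orbit of the Cotton flow is surrounded by infinitely many closed conformal geodesics, which leads to Theorem \ref{Thm2}.

\begin{rk}
Several of the tools are classical. The symplectic form below is an instance of minimal coupling \cite{St},
and the torsion action is known in the theory of spinning particles, see \cite{CDIP}.
The averaging procedure is that of Kruskal \cite{Kr}.
Recurrence has been deduced from an adiabatic invariant in other problems, see \cite{KO}.
The fixed point argument follows Birkhoff and Lewis \cite{Mo}, and small closed orbits of a strong magnetic field \cite{Gi} are a close analogue.
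For a closing lemma for Riemannian geodesics see \cite{R}.
\end{rk}

The paper is organized as follows. We first put the equation into Hamiltonian form.
Then we compute the drift for a perturbation of the flat metric and pass to the general case.
Recurrence is proved in Section \ref{S5}, and closed geodesics are constructed in Sections \ref{S6} and \ref{S7}.
We conclude with the questions that remain open.

\section{The Hamiltonian form of the equation}\label{S2}

Choose an oriented orthonormal frame $e_i$ with dual $\R^3$-valued coframe $\theta$, and regard $u,p$ as elements of $\R^3$.
The Levi-Civita connection is $D=d+\omega\times$ for an $\R^3$-valued 1-form $\omega$.
Its curvature acts as the vector product with
\begin{equation}\label{curv}
\cR(v,v')=d\omega(v,v')+\omega(v)\times\omega(v')=-Pv\times v'-v\times Pv'=G(v\times v'),
\end{equation}
where $G=P-(\op{tr}P)g$. This is the expression of the curvature through $P$ in dimension 3.

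Let $\sigma(v,v')=u\cdot(v\times v')$ be the area form of the sphere $S^2\ni u$.
We introduce the covector $\xi=p\cdot\theta+u\cdot\omega$, and on $T^*M\times S^2$ we set
\begin{equation}\label{H}
\Omega=d(\xi\,dx)-\sigma,\qquad H=p\cdot u=\xi(u^ie_i)-u\cdot\omega(u^ie_i).
\end{equation}
Hamiltonian vector fields are defined by $\iota_{X_H}\Omega=-dH$.

\begin{lemma}\label{ham}
On $\Sigma=\{H=0\}$ the field $X_H$ is the system \eqref{CG}, and $\mu$ is its Liouville measure.
\end{lemma}

\begin{proof}
As the connection is torsion-free, $d(p\cdot\theta)=Dp\wedge\theta$.
Expanding $Du=du+\omega\times u$ gives $\sigma(Du,Du)=\sigma-d(u\cdot\omega)+u\cdot\cR$. Hence
$$
\Omega=Dp\wedge\theta-\sigma(Du,Du)+u\cdot\cR.
$$
Insert the vector field with $\theta=u$, $Du=p\times u$, $Dp=u\times Pu$.
By \eqref{curv} we have $u\cdot\cR(u,\theta)=-(u\times Pu)\cdot\theta$, so the result is
$$
(u\times Pu)\cdot\theta-u\cdot Dp-p\cdot Du-(u\times Pu)\cdot\theta=-dH.
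$$
For fixed $(x,u)$ the map $p\mapsto\xi$ is a translation, and $|\p H/\p p|=1$. This identifies the Liouville measure with $\mu$.
\end{proof}

Where $p\ne0$ we put
$$
r=1/|p|,\qquad n=rp,\qquad \nu=n\times u.
$$
Then $(u,\nu,n)$ is the Frenet frame and $r$ is the radius of curvature.
This part of $\Sigma$ is $\cF\times(0,\infty)$, where $\cF$ is the bundle of oriented orthonormal frames.
We have $d(n\cdot d\nu)=(n\cdot du)\wedge(\nu\cdot du)=-\sigma$ and $n\cdot D\nu=n\cdot d\nu+u\cdot\omega$. Therefore
\begin{equation}\label{Lam}
\Omega=d\Lambda\ \text{ on }\cF\times(0,\infty),\qquad \Lambda=\xi\,dx+n\cdot d\nu=r^{-1}\,n\cdot\theta+n\cdot D\nu.
\end{equation}
Along the Frenet lift of a curve, $\Lambda$ equals $\tau\,ds$.
So $\Lambda$ is the Poincar\'e--Cartan form of the Lagrangian of \cite{KMS,TM}.

\section{The flat case and its perturbations}\label{S3}

For the Euclidean metric $H=u\cdot\xi$. It is convenient to divide it by $|\xi|$.
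In this section $r=1/|\xi|$ and $n=r\xi$, where $|\xi|$ is the Euclidean norm.
The Hamiltonian $J=u\cdot n$ generates the $2\pi$-periodic flow
$$
\dot x=r(u-Jn),\qquad \dot\xi=0,\qquad \dot u=n\times u,
$$
which preserves $\xi$ and $c=x+r\,n\times u$.
On $\{J=0\}$ the orbits are circles with center $c$, radius $r$ and normal $n$.
There $\xi\,dx+n\cdot d\nu=\xi\,dc$, so
\begin{equation}\label{red}
\Omega|_{J=0}=d\xi\wedge dc.
\end{equation}

Now take the metric with orthonormal frame $e_i=(\delta_{ij}+k_{ij})\p_j$, where $k$ is symmetric.
To first order in $k$ it equals $\delta-2k$. Put $S_{ml}=\epsilon_{mij}\p_ik_{jl}$, which is traceless.
The equations $\omega(e_i)\times e_j-\omega(e_j)\times e_i=[e_i,e_j]$ give $\omega(e_l)_m=-S_{ml}$ to first order.
By \eqref{curv}, the linearizations of $G$ and $Y$ satisfy
\begin{equation}\label{lin}
G^0_{jm}=-\epsilon_{mab}\,\p_aS_{jb},\qquad
Y^0_{33}=\p_1G^0_{23}-\p_2G^0_{13}=-\p_2^2S_{11}-\p_1^2S_{22}+\p_1\p_2(S_{12}+S_{21}).
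\end{equation}
Write $\Delta=\p_1^2+\p_2^2$. The following special case of \eqref{lin} will be needed later.
If the only non-zero entries of $k$ are $k_{3a}=k_{a3}$ with $a=1,2$, and $\beta=\p_1k_{32}-\p_2k_{31}$, then
\begin{equation}\label{shear}
(P^0_{13},P^0_{23})=(-\p_2\beta,\p_1\beta),\qquad Y^0_{33}=\Delta\beta.
\end{equation}

\begin{lemma}\label{avg}
Over the Euclidean circle with center $c$, radius $r$ and oriented normal $n$,
$$
\oint\bigl(r^{-1}k(u,n)+S(u,u)\bigr)\,ds=-\frac\pi4\,r^3\,Y^0_c(n,n)+O(r^5).
$$
The remainder is $r^5$ times a smooth function of $(c,n,r)$.
\end{lemma}

\begin{proof}
Rotate so that $n=(0,0,1)$. By the Stokes theorem the first term is $r^{-1}$ times the integral of $S_{33}$ over the disc.
It therefore equals
$$
\pi rS_{33}+\frac{\pi r^3}8\Delta S_{33}+O(r^5),
$$
with all coefficients taken at $c$.
In the second term put $x=c+r(\cos t,\sin t,0)$ and $u=(-\sin t,\cos t,0)$.
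The mean values of $\cos^4t$ and $\cos^2t\sin^2t$ are $\frac38$ and $\frac18$, so Taylor expansion gives
$$
\pi r(S_{11}+S_{22})+\frac{\pi r^3}8\Bigl((\p_1^2+3\p_2^2)S_{11}+(3\p_1^2+\p_2^2)S_{22}-2\p_1\p_2(S_{12}+S_{21})\Bigr)+O(r^5).
$$
Add the two expressions, substitute $S_{33}=-S_{11}-S_{22}$, and compare with \eqref{lin}.
\end{proof}

\begin{lemma}\label{turn}
Let $k=O(|x|^3)$. Consider a trajectory of the Hamiltonian $H/|\xi|$ on $\{H=0\}$ that starts with $c=0$ and $\xi=n_0/\e$, where $|n_0|=1$.
After any time $2\pi+O(\e^3)$, the quantities $x/\e$, $\e\xi$, $u$ return to their initial values up to $O(\e^3)$.
The increments of $c$ and $\xi$ are
$$
2\pi\,\p_\xi h+O(\e^5)\qquad\text{and}\qquad-2\pi\,\p_xh+O(\e^4),
$$
where the derivatives of \eqref{h} are evaluated at $(0,n_0/\e)$.
\end{lemma}

\begin{proof}
The terms of $\omega$ that are nonlinear in $k$ are $O(|x|^5)$, so
$$
H=u\cdot\xi+k(u,\xi)+S(u,u)+O(|x|^5).
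$$
We pass to the variables $x/\e$ and $\e\xi$, which changes neither $\Omega$ nor $J$.
All estimates below are in these variables, on compact sets and with derivatives. We have
$$
H/|\xi|=J+K,\qquad K=k(u,n)+rS(u,u)+O(\e^6)=O(\e^3).
$$
So the trajectory is $O(\e^3)$-close to a periodic orbit of $J$. This orbit can be chosen in $\{J=0\}$, because $J=-K$ initially.

The rescaled $c$ and $\xi$ are integrals of $J$, so their velocities are given by $X_K$ alone.
The flow $\phi_t$ of $J$ is symplectic. Hence, up to $O(\e^6)$, their increments are the corresponding components of $X_{\bar K}$
at a point of $\{J=0\}$, where
$$
\bar K=\int_0^{2\pi}K\circ\phi_t\,dt.
$$
The field $X_{\bar K}$ is tangent to $\{J=0\}$. By \eqref{red} its components are given by the canonical equations
for $\bar K|_{J=0}$ as a function of $(c,\xi)$.

Up to $O(\e^6)$ this function is the integral of Lemma \ref{avg}.
Since $Y-Y^0=O(|x|^3)$ and $g-\delta=O(|x|^3)$, we get $\bar K|_{J=0}=2\pi h(c,\xi)+O(\e^5)$.
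Undoing the rescaling gives the claim.
\end{proof}

\section{The general drift}\label{S4}

Let $M$ be closed, and put $V=rX_H$ on $\cF\times(0,\infty)$. By \eqref{CG} this vector field is
$$
\dot x=ru,\qquad \nabla_{\dot x}u=\nu,\qquad \nabla_{\dot x}n=-r^2P(u,n)\,\nu,\qquad \dot r=-r^3P(u,\nu).
$$
Let $Z$ generate the rotation of $(u,\nu)$ about $n$, and let $\cV$ be the space of smooth vector fields on $\cF\times[0,1)$
that are tangent to $\{r=0\}$. Then $V\in Z+r\cV$.

The quotient of $\cF\times(0,\infty)$ by $Z$ is $T^*M\setminus0$, and we use $(x,n,r)$ as variables on it.
On either space, call a map \emph{near-identity} if it is smooth up to $r=0$, is the identity there, and multiplies $r$ by $1+O(r)$.
When $\log r$ is used as a coordinate in place of $r$, the differential of such a map is $1+O(r)$.

\begin{prop}\label{drift}
For every $N\ge5$ there is a near-identity diffeomorphism $\Theta$ between neighborhoods of $\cF\times\{0\}$ such that
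$$
\Theta_*V\in Z+\sum_{j=1}^{N-1}r^jV_j+r^N\cV,
$$
where the $V_j\in\cV$ are invariant under $Z$ and under dilations of $r$.
The projections $X_j$ of $r^jV_j$ to $T^*M\setminus0$ satisfy
$$
X_1=X_2=X_3=0,\qquad X_4=X_h.
$$
\end{prop}

\begin{proof}
1. Suppose the terms of order less than $j$ are already invariant under $Z$.
Write the term of order $j$ as $r^jU$ with $U$ dilation invariant, and let $\bar U$ be the average of $U$ under the circle action.
There is a dilation invariant $Q$ with $[Q,Z]=\bar U-U$.
Since $[r^i\cV,r^j\cV]\subset r^{i+j}\cV$, the pull-back by the time-one map of $r^jQ$ replaces $r^jU$ with $r^j\bar U$ modulo $r^{j+1}\cV$.
Induction on $j$ gives $\Theta$. Let $\Pi$ be $\Theta$ followed by the projection to $T^*M\setminus0$.

2. Fix a unit covector $(x_0,n_0)$. Choose $f$ with $f(x_0)=0$, $df(x_0)=0$ and $\op{Hess}f(x_0)=P(x_0)$.
Then $\hat g=e^{2f}g$ has zero Schouten tensor at $x_0$, and hence zero curvature there.
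In its normal coordinates $\hat g=\delta+O(|x|^3)$, so Section \ref{S3} applies to it.
Let $\Gamma=(c,\xi)$ be the resulting map to $T^*M$.
By \eqref{conf} and the definition of $\xi$, the difference $\xi-p$ is a smooth function of $(x,u)$.

3. Take a local section of the circle bundle $\cF\to SM$, $(x,u,\nu,n)\mapsto(x,n)$, near $(x_0,n_0)$.
Its product with a short interval of values of $r$ is a cross-section for $V$.
Both $\Pi$ and $\Gamma$ are coordinate systems on this cross-section, and the transition between them is near-identity.

We follow the orbit from the point $\Gamma=(x_0,n_0/\e)$ to its first return, and measure the displacement in the coordinates $(x,n,\log r)$.
Let $j\le4$ be the least index with $X_j\not\equiv0$, or $j=4$ if there is none.
In the system $\Pi$ the displacement is $2\pi X_j(x_0,n_0/\e)+O(\e^{j+1})$, so the same is true in the system $\Gamma$.

On the other hand, Lemma \ref{turn} and transversality show that the return takes time $2\pi+O(\e^3)$ in the parameter of that lemma.
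So the displacement is $2\pi X_h(x_0,n_0/\e)+O(\e^5)$. Here we used that $h$ is the same for $g$ and $\hat g$.
In these coordinates $X_h$ is of order $\e^4$. As $(x_0,n_0)$ is arbitrary, $j=4$ and $X_4=X_h$.
\end{proof}

\section{The proof of recurrence}\label{S5}

\begin{proof}[{\bf Proof of Theorem \ref{Thm1}}]
For large $|p|$ put $I=1/(r\circ\Theta)=|p|+O(1)$, and extend $I$ to a continuous proper function on $\Sigma$.
Proposition \ref{drift} gives $V(\log I)=O(r^4)$. Since $V=r\,d/ds$, this means
\begin{equation}\label{slow}
\frac{dI}{ds}=O(I^{-2}).
\end{equation}
Up to a constant factor, $\mu$ is the product of $r^{-3}dr$ and the volume of $\cF$.
As $\Theta$ is near-identity, there is a constant $C$ such that for large $R$ and $0<\delta\le1$
\begin{equation}\label{shell}
\mu\{R-\delta\le I\le R\}\le CR\,\delta.
\end{equation}

Let $\Phi$ be the time-one map of \eqref{CG}. Put $K_R=\{I\le R\}$ and $E_R=K_R\setminus\Phi^{-1}(K_R)$.
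By \eqref{slow} the set $E_R$ lies in a shell \eqref{shell} with $\delta=O(R^{-2})$. Hence
$$
\mu(E_R)=O(1/R).
$$

Let $A$ be a relatively compact Borel set whose iterates $\Phi^jA$ are pairwise disjoint, and take $R$ so large that $A\subset K_R$.
The points of $A$ that never leave $K_R$ form a null set, because its forward iterates are disjoint and $\mu(K_R)<\infty$.
Let $A_j$, $j\ge0$, consist of the points of $A$ that first leave $K_R$ at step $j+1$.
The sets $\Phi^jA_j$ are disjoint subsets of $E_R$, so
$$
\mu(A)=\sum_j\mu(A_j)\le\mu(E_R).
$$
Letting $R\to\infty$, we get $\mu(A)=0$.

For a relatively compact open set $B$, the points of $B$ that never return to $B$ under $\Phi$ form such a set $A$.
The same holds for $\Phi^{-1}$. Applying this to a countable base of the topology proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
Cover the manifold by countably many small balls, each embedded isometrically into $S^3$ with some metric.
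A spiral eventually stays in one of these balls.
A recurrent conformal geodesic does not converge to a point, because it keeps retracing its initial arc approximately.
So by Theorem \ref{Thm1} the initial data of the spirals that stay in a given ball form a null set.
The local flow preserves null sets, and the claim follows.
\end{proof}

\begin{rk}
The vanishing of $X_1,X_2,X_3$ is used in full: a drift of $\log r$ of order $r^3$ would give only $\mu(E_R)=O(1)$.
The estimate \eqref{shell} is also specific to dimension 3.
\end{rk}

\section{From the Cotton flow to closed conformal geodesics}\label{S6}

The function $h$ is homogeneous of degree $-3$ in $p$. Away from its zero set it is therefore enough to study the level
$$
\cL=\{|h|=1\}\subset T^*M\setminus0,
$$
on which $p(\dot x)=-3h\ne0$. A periodic orbit in $\cL$ is called \emph{nondegenerate} if $1$ is not an eigenvalue
of the linearized return map of a transversal in $\cL$.

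\begin{prop}\label{closed}
Suppose the Cotton flow has a nondegenerate periodic orbit in $\cL$.
Then for all large integers $m$ there are closed conformal geodesics $\gamma_m$, distinct as oriented curves,
with curvature $\asymp m^{1/4}$ and length $\asymp m^{3/4}$.
Their sets of Frenet frames converge, in the Hausdorff metric, to the torus of all frames $(u,\nu,n)$ with $(x,n)$ on the given orbit.

Moreover, for each large $m$, every $C^3$ metric that is sufficiently $C^3$-close to $g$ has a closed conformal geodesic
obeying the same estimates as $\gamma_m$.
\end{prop}

\begin{proof}
1. \emph{Coordinates.}
Choose coordinates $\vartheta\in\R/\mathbb Z$ and $v\in\R^4$ on $\cL$ near the orbit, so that the orbit is $\{v=0\}$.
Write $X_h=A\p_\vartheta+B\p_v$ with $A>0$.
Extend $\vartheta$ and $v$ by homogeneity of degree 0, and put $\varrho=|h|^{1/3}$. This is an integral of $X_h$ comparable to $r$.
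The circle bundle is trivial over this neighborhood, so there is an angle $\f$ with $Z=\p_\f$.

Transfer these coordinates by $\Theta$, with $N=9$. By Proposition \ref{drift} the field $V$ becomes
\begin{equation}\label{sys}
\dot\f=1+\varrho A_0,\qquad \dot\vartheta=\varrho^4(A+\varrho A_1),\qquad
\dot v=\varrho^4(B+\varrho A_2),\qquad \dot\varrho=\varrho^6A_3.
\end{equation}
Here $A,B$ depend only on $(\vartheta,v)$, the $A_i$ are smooth up to $\varrho=0$, and $\p_\f A_i=O(\varrho^4)$.

2. \emph{The return map.}
Substitute $\varrho=\e\lambda$ with $\frac12\le\lambda\le2$ and $\psi=\e^4\f\in\R$, and use $\vartheta$ as time.
Since $\p_\psi(\varrho A_i)=O(\e)$, as $\e\to0$ the system converges in $C^1$, uniformly in $\psi$, to
$$
\frac{d\psi}{d\vartheta}=\frac1{\lambda^4A},\qquad \frac{d\lambda}{d\vartheta}=0,\qquad \frac{dv}{d\vartheta}=\frac BA.
$$
So the return map $(\psi,\lambda,v)\mapsto(\psi',\lambda',v')$ of the section $\{\vartheta=0\}$ converges in $C^1$ to
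$$
(\psi,\lambda,v)\mapsto\bigl(\psi+\lambda^{-4}T(v),\ \lambda,\ \mathcal P(v)\bigr),
$$
where $T$ and $\mathcal P$ are the return time and the return map of the Cotton flow.

Define $\e$ by $2\pi m\e^4=T(0)$, and consider the equations
\begin{equation}\label{loop}
\psi'-\psi=T(0),\qquad v'=v
\end{equation}
for the unknowns $(\lambda,v)$. The first one says that $\f'=\f+2\pi m$.
For the limit map they have the solution $(1,0)$.
Their Jacobian there is block triangular with invertible diagonal blocks $-4T(0)$ and $d\mathcal P(0)-1$.

Hence for large $m$ and every $\psi$ there is a unique solution near $(1,0)$.
It tends to $(1,0)$ in $C^1$ as a function of $\psi$, and by uniqueness it is $2\pi$-periodic in $\f$.
We obtain a loop $\ell$ in the section and its image $\ell'$ under the return map:
$$
\ell(\f)=\bigl(\f,\varrho(\f),v(\f)\bigr),\qquad \ell'(\f)=\bigl(\f,\varrho'(\f),v(\f)\bigr),\qquad \frac{dv}{d\f}=o(\e^4).
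$$
It remains to find $\f$ with $\varrho'(\f)=\varrho(\f)$.

3. \emph{The loops meet.}
The trajectories from $\ell$ to $\ell'$ form a cylinder on which $\Omega$ vanishes.
By \eqref{Lam} we get $\int_\ell\Lambda=\int_{\ell'}\Lambda$, that is,
\begin{equation}\label{area}
\int_0^{2\pi}\!\!\int_{\varrho(\f)}^{\varrho'(\f)}\Omega\Bigl(\p_\varrho,\ \p_\f+\frac{dv}{d\f}\,\p_v\Bigr)\,d\varrho\,d\f=0.
\end{equation}
We claim that the integrand does not vanish.

Let $\alpha$ be the restriction of $p\,dx$ to $\cL$.
As $\Theta$ is near-identity, \eqref{Lam} shows that $\Lambda-\varrho^{-1}\alpha$ is a combination of
$d\f$, $d\vartheta$, $dv$, $d\varrho/\varrho$ with coefficients smooth up to $\varrho=0$. Therefore
$$
\Omega(\p_\varrho,U)=-\varrho^{-2}\alpha(U)+O(\varrho^{-1})\qquad\text{for }U=\p_\vartheta,\ \p_{v_i}.
$$
Now use $\Omega(\p_\varrho,V)=0$, the system \eqref{sys}, and $\alpha(X_h)=\mp3$. These give
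$$
\Omega(\p_\varrho,\p_\f)=\mp3\varrho^2+O(\varrho^3).
$$
The term with $dv/d\f$ contributes only $o(\e^4)\,O(\e^{-2})=o(\e^2)$, which proves the claim.

By \eqref{area} the function $\varrho'-\varrho$ must have a zero, and this zero gives a periodic orbit $\gamma_m$.
Along it $\vartheta$ winds once and $\f$ winds $m$ times, so the $\gamma_m$ are distinct.
Also $r\asymp\e\asymp m^{-1/4}$, the length is $\asymp m\e$, and $v\to0$ uniformly. The stated asymptotics follow.

4. \emph{Persistence.}
Fix a large $m$. Oriented 3-manifolds are parallelizable, so we can identify the phase spaces of nearby metrics
by applying the Gram--Schmidt process to a fixed global frame.
The field $V$ depends on the 2-jet of the metric, and $\Lambda$ on its 1-jet.
Both thus change little in $C^1$ on compact sets under a $C^3$-small change of the metric, and Lemma \ref{ham} holds for $C^3$ metrics.

Keep the section and its coordinates fixed. By the implicit function theorem the loop of solutions of \eqref{loop} persists.
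The integrand in \eqref{area} remains non-zero. So Step 3 again produces a periodic orbit, which starts near $\ell$.
\end{proof}

\section{Perturbations of the metric}\label{S7}

We now create periodic orbits by changing the metric in a thin tube.
Let $x(t)$ be an embedded closed curve, and let $n(t)$ be a unit vector field along it with $n\cdot\dot x\ne0$.
Use the tubular coordinates $(t,y)\mapsto\exp_{x(t)}y$, where $y\perp n(t)$.
Given a smooth family $q_t(y)$ of homogeneous polynomials of degree $d$, put
\begin{equation}\label{tube}
g'=g-2\chi(|y|/\delta)\,k,\qquad k=q_t(y)\bigl(n\otimes(n\times y)+(n\times y)\otimes n\bigr).
\end{equation}
Here $\chi$ is a fixed cut-off function equal to 1 near 0, and the tensors are transported parallelly along the radial geodesics.

\begin{lemma}\label{pert}
With a constant $C$ that does not depend on the curve,
$$
\limsup_{\delta\to0}\|g'-g\|_{C^{d+1}}\le C\,\sup_t\,|q_t|\Bigl(\frac{|\dot x|}{|n\cdot\dot x|}\Bigr)^{d+1}.
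$$
If $d=1$, then along the curve the component of $P'n-Pn$ orthogonal to $n$ is $3\,n\times\nabla_yq_t$.
If $d\ge3$, then $Y'-Y=O(|y|^{d-2})$ and
$$
(Y'-Y)(n,n)=(d+2)\,\Delta_yq_t+O(|y|^{d-1}).
$$
\end{lemma}

\begin{proof}
The tensor $k$ vanishes to order $d+1$ on the curve. So all derivatives of $g'-g$ of order at most $d+1$ are $O(\delta)$,
except those with $d+1$ differentiations in $y$, which are bounded by a multiple of $|q_t|$.
Along the curve, $dy$ is the projection onto $n^\perp$ along $\dot x$, and its norm is $|\dot x|/|n\cdot\dot x|$.
This gives the estimate.

Take normal coordinates at $x(t)$ with third axis $n$.
The leading Taylor terms of $P'-P$ and $Y'-Y$ are obtained by applying the flat linearizations to the leading Taylor term of $k$.
In that term $y_a=x_a-b_ax_3$ for some constants $b_a$, and so $\p_a=\p_{y_a}$ for $a=1,2$.
Hence \eqref{shear} applies with $\beta=\p_1(y_1q_t)+\p_2(y_2q_t)=(d+2)q_t$.
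\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
By Theorem \ref{Thm1} the set $O$ contains a recurrent point.
Its conformal geodesic has later arcs that are arbitrarily $C^3$-close to its initial arc.
Interpolate between such an arc and the initial one, and put the resulting closed curve in general position.
We obtain an embedded closed curve with initial data in $O$, for which the normal component $w$ of $\nabla_ua-Pu$ is as small as we wish.

Apply \eqref{tube} with $n=u$, $d=1$ and $3\,u\times\nabla_yq_t=w$.
The 1-jet of the metric along the curve does not change, and the curve becomes a conformal geodesic of $g'$.
By Lemma \ref{pert} the perturbation is $C^2$-small.
\end{proof}

For Theorem \ref{Thm2} we close up an orbit of the Cotton flow instead.
Call $(x,p)\in\cL$ \emph{regular} if the surface $\cL\cap T_x^*M$ has non-zero Gauss curvature at $p$.
Equivalently, the map that sends $(x,p)\in\cL$ to the direction of $\p_ph$ in $T_xM$ is a local diffeomorphism there.

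\begin{lemma}\label{rec}
Metrics with nowhere vanishing $Y$ are $C^\infty$-dense.
For such a metric, almost every point of $\cL$ is regular and recurrent for the Cotton flow,
and its orbit is regular for an open dense set of times.
\end{lemma}

\begin{proof}
The tensor $Y$ is affine in the third derivatives of $g$.
The linear part is $SO(3)$-equivariant, and it is non-zero by \eqref{shear}.
So it maps onto the irreducible 5-dimensional space of traceless symmetric tensors.
Since $5>3$, the first claim follows from jet transversality.

The field $|p|^4X_h$ is dilation invariant. It therefore descends to a complete vector field on $SM$,
which preserves the set $U=\{h(x,n)\ne0\}$. Radial projection identifies $\cL$ with $U$, where $|p|=|h(x,n)|^{1/3}$.
The Liouville measure of $\cL$ is a constant multiple of $|p|^3\,d\op{vol}_g\,dn$. So the rescaled field preserves
$$
|h(x,n)|^{-1/3}\,d\op{vol}_g\,dn.
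$$
This measure is finite. Indeed, $\int_{-1}^1|t^2-b|^{-1/3}dt$ is bounded uniformly in $b\in\R$.
Integrating first along an eigenvector of $Y_x$ with eigenvalue of largest modulus, we get
$\int_{|p|\le1}|Y_x(p,p)|^{-1/3}dp\le C|Y_x|^{-1/3}$. By homogeneity, a bound of the same form holds for the integral over the unit sphere.
The Poincar\'e theorem now shows that almost every point is recurrent.

Every component of $\cL\cap T^*_xM$ is an analytic surface on which $|p|$ attains a maximum.
At that point the Gauss curvature is positive, so it vanishes only on a null set.
By the Fubini theorem almost every orbit is regular at almost all times. Finally, regularity is an open condition.
\end{proof}

\begin{prop}\label{dense}
Let $Y$ vanish nowhere, and let $O\subset\cL$ be open and non-empty.
Then $g$ can be $C^4$-approximated by smooth metrics whose Cotton flow has a nondegenerate periodic orbit through a point of $O$.
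The approximating metric agrees with $g$ along the projection of this orbit.
\end{prop}

\begin{proof}
1. \emph{Closing up.}
Call a curve $(x(t),p(t))$ in $\cL$ \emph{admissible} if $\dot x=\p_ph$.
Its \emph{defect} is the covector $w=\dot p+\p_xh$. Since $h$ is constant along the curve, $w(\dot x)=0$.

Near a regular point, an admissible curve is determined by its oriented projection to $M$.
The projection can be varied freely, and the defect depends continuously on its 2-jet.
In particular, two orbits that pass close to a regular point can be glued by interpolating between their projections.
The defect tends to zero with the distance between the orbits.

Take $z_0\in O$ as in Lemma \ref{rec}, and glue a sufficiently close return of its orbit to the initial arc.
This gives a closed admissible curve through $O$. Its defect is arbitrarily small, and is supported in a fixed compact neighborhood of $z_0$.

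2. \emph{General position.}
Fix this curve. Remove from it finitely many open intervals with regular closures, one of which contains the gluing.
Since regular times are dense, we can do this so that the rest consists of disjoint short arcs of orbits with embedded projections.

Replace these arcs by nearby arcs of orbits, varying their initial points independently.
The local flow consists of diffeomorphisms and $\cL\to M$ is a submersion.
So by transversality the projections are pairwise disjoint for generic initial points, because $1+1<\dim M$.
Glue the new arcs back inside the removed intervals.
A further generic variation of the projection inside those intervals makes the whole projection embedded.

All the changes in this step can be taken arbitrarily small. We thus obtain closed admissible curves through $O$
with embedded projection, for which
\begin{equation}\label{small}
\sup_t\,|p|^3\,|w|\Bigl(\frac{|\dot x|}{|n\cdot\dot x|}\Bigr)^4
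\end{equation}
is as small as we wish. Here $n=p/|p|$, and $n\cdot\dot x\ne0$ because $p(\dot x)=-3h$.

3. \emph{Removing the defect.}
Apply \eqref{tube} with $d=3$ and $q_t=\frac15|p|^3|y|^2w(y)$. We have $\Delta_y\bigl(|y|^2w(y)\bigr)=8w(y)$.
By Lemma \ref{pert} and \eqref{h}, the new Hamiltonian $h'$ agrees with $h$ on the fibers over the curve.
The differential of $h'-h$ at $(x(t),p(t))$ is $-w\circ dy$, which equals $-w$ because $w(\dot x)=0$.

So our curve is a periodic orbit of $h'$, and it still has regular points.
By \eqref{small} and Lemma \ref{pert}, the metric $g'$ is $C^4$-close to $g$ when $\delta$ is small.

4. \emph{Nondegeneracy.}
Apply \eqref{tube} to $g'$ with a fixed $\delta$, with $d=4$, and with $q_t=-\frac\kappa{12}|p|^3|y|^4$ for a small parameter $\kappa$.
This is a $C^\infty$-small perturbation. Since $\Delta_y|y|^4=16|y|^2$, it changes $h'$ by $\kappa|y|^2$ up to terms of third order along the orbit.

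Trivialize the bundle $n^\perp$ by an orthonormal frame, and let $(E,\zeta)$ be the momenta conjugate to $(t,y)$.
On the orbit $\p h'/\p E=1$, so near it the energy level is a graph $E=-\mathcal H_\kappa(t,y,\zeta)$.
With $t$ as time, the flow on this level has the periodic Hamiltonian $\mathcal H_\kappa$.
The orbit is $y=\zeta=0$, and $\mathcal H_\kappa=\mathcal H_0+\kappa|y|^2$ up to third order.

The orbit is nondegenerate exactly when the operator
$$
L_\kappa=\mathcal J\frac d{dt}+\op{Hess}\mathcal H_0+2\kappa Q
$$
on periodic $\R^4$-valued functions is injective. Here $\mathcal J$ is the standard symplectic matrix and $Q(y,\zeta)=(y,0)$.
This operator is self-adjoint with compact resolvent.

Suppose an element of $\op{Ker}L_0$ has $y\equiv0$. Then $\p_\zeta^2\mathcal H_0\cdot\zeta=0$.
At regular times the matrix $\p^2_\zeta\mathcal H_0$ is invertible, so the element vanishes at those times, and hence identically.
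Thus $Q$ is positive definite on $\op{Ker}L_0$.
The eigenvalues of $L_\kappa$ that vanish at $\kappa=0$ therefore have positive derivatives,
and $L_\kappa$ is injective for small $\kappa\ne0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Thm2}}]
(i) Consider the set of smooth metrics whose Cotton flow has a nondegenerate periodic orbit in $\cL$.
The field $X_h$ depends on the 4-jet of the metric, so this set is $C^5$-open.
It is $C^4$-dense by Lemma \ref{rec} and Proposition \ref{dense}.
For every metric in it, Proposition \ref{closed} gives the curves $\gamma_m$ of length $\asymp m^{3/4}$, and this implies the counting estimate.

(ii) Identify the frame bundles of all metrics with $M\times SO(3)$ by the Gram--Schmidt process.
Take a non-empty open set $O\subset M\times SO(3)$ and an integer $j$.
Consider the $C^k$ metrics that have $j$ distinct closed conformal geodesics whose Frenet frames meet $O$,
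and let $\mathcal G(O,j)$ be the interior of this set.

Any $C^k$ metric can be approximated by a smooth one with nowhere vanishing $Y$.
For the latter, $h(x,n)\ne0$ on a dense subset of $SM$.
So Proposition \ref{dense} gives a nearby metric with a nondegenerate periodic Cotton orbit through the image of $O$ in $SM$.
By Proposition \ref{closed} the Frenet frames of all $\gamma_m$ with large $m$ meet $O$.
Choose $j$ of these curves with disjoint ranges of curvature.
They persist under $C^3$-small perturbations, so the metric belongs to $\mathcal G(O,j)$.

Hence $\mathcal G(O,j)$ is open and dense. The required residual set is the intersection over all $j$ and all $O$ from a countable base.
\end{proof}

\section{On the remaining questions}\label{S8}

Theorem \ref{Thm1} and Propositions \ref{drift} and \ref{closed} need no genericity of the metric,
and recurrence and closedness depend only on the conformal class.
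Finite regularity enters Theorem \ref{Thm2} through Proposition \ref{dense}.
We do not know whether $C^4$ can be replaced there by $C^\infty$,
or whether every closed conformal 3-manifold has a closed conformal geodesic.

The Cotton flow shows where the difficulty lies. The form $p\,dx$ is a contact form on $\cL$, and $X_h$ is proportional to its Reeb field.
So the search for periodic orbits is a problem of Weinstein type.
However, since $Y$ is traceless, the closure of $\cL$ meets the zero section along the null cone of $Y$.
The known existence theorems for compact hypersurfaces in cotangent bundles therefore do not apply.
By Proposition \ref{closed}, any result that yields a nondegenerate Reeb orbit on $\cL$ also yields infinitely many closed conformal geodesics.

\end{document}
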